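# Superpolynomial Oscillation in Sigmoid Networks of Fixed Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider feedforward networks with one real input, and ask whether the number of sign changes of the output is polynomial in the number of units when the depth is fixed. This is known for piecewise polynomial activations. We show that it fails, already with three hidden layers, for the logistic function and for every activation whose tail can be rescaled to an exponential, including tanh, softplus, SiLU, ELU and GELU. For logistic networks the failure persists when all weights and biases are arbitrarily small. The proof transfers the recent disproof of the real τ-conjecture to networks by two singular rescalings. Our results are applied to the comparison of smooth and piecewise linear networks, and to the topology of decision regions.

## 1. Introduction

Counting oscillations is a standard way to limit what a neural network can represent. A scalar ReLU network with $n$ units and fixed depth changes sign only polynomially often in $n$, and the same holds for piecewise polynomial activations. Estimates of this type underlie the capacity bounds of Bartlett, Maiorov and Meir [2] and the depth separation theorem of Telgarsky [15].

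For smooth switches such as the logistic function, the general upper bounds come from Khovanskii's theory of Pfaffian functions [9]. They were developed by Karpinski and Macintyre [8] and by Bianchini and Scarselli [3]; see also the recent work of Gharesifard [6]. These bounds are uniform in the weights, but at least exponential in the number of units, even at fixed depth. Sharper estimates are available in special cases, for example for one hidden layer with rational weights of controlled size, as treated by Lezeau and Lotz [11]. It is natural to ask whether the gap between the smooth and piecewise polynomial theories is only a defect of the method:

> At fixed depth, is the number of sign changes of a logistic network bounded by a polynomial in the number of units?

In this work we answer the question in the negative. Specially designed sigmoids with oscillating terms have long been known to behave badly [14]. Our result concerns the standard activations, and depends only on how their tails decay.

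The deep input is the disproof in [1] of Koiran's real τ-conjecture [10], which concerns sums of products of sparse polynomials. Our contribution is to realise such expressions as limits of networks with three hidden layers and polynomially many units. The size must not depend on the exponents, the coefficients or the accuracy, since none of these is controlled. A rescaling of the tail supplies monomials of any degree at the cost of one unit each. A second rescaling supplies products of many factors. The latter combines the small-weight Taylor expansions familiar from [4, 12] with Ben-Or's interpolation argument, see [13]. We do not settle the cases of one or two hidden layers.

The paper is organised as follows. Section 2 fixes the setting and recalls the piecewise rational case. The main results are presented in Section 3 and applied in Section 4. Section 5 discusses what remains open. The longer proofs are in the appendices.

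## 2. Setup

Let $\sigma:\mathbb R\to\mathbb R$. A *$\sigma$-network* with hidden layers of widths $(n_1,\dots,n_L)$ is a function $F:\mathbb R\to\mathbb R$ of the form

$$
h_0=x,\qquad h_\ell=\sigma(A_\ell h_{\ell-1}+b_\ell)\in\mathbb R^{n_\ell},\qquad F(x)=c\cdot h_L+d. \tag{2.1}
$$

Here $\sigma$ acts componentwise and all parameters are real. The *size* of the network is $n_1+\dots+n_L$. We impose two assumptions.

**Assumption 1.** The activation $\sigma$ is continuous.

**Assumption 2.** There are real sequences $a_\nu,b_\nu,c_\nu,d_\nu$, with $c_\nu\ne0$, such that

$$
\sigma_\nu(z):=\frac{\sigma(a_\nu z+b_\nu)-d_\nu}{c_\nu}\longrightarrow e^z \qquad (\nu\to\infty), \tag{2.2}
$$

uniformly on compact subsets of $\mathbb R$.

**Remark 2.1.** Condition (2.2) is modelled on the Gumbel condition of extreme value theory [5]. It holds whenever

$$
\sigma(s)-d\sim C|s|^\alpha e^{-\beta|s|^\gamma}\qquad(s\to-\infty), \tag{2.3}
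$$

with $C\neq0$, $\alpha\in\mathbb R$ and $\beta,\gamma>0$. Indeed, take

$$
b_\nu=-\nu,\qquad a_\nu=(\beta\gamma\nu^{\gamma-1})^{-1},\qquad d_\nu=d,\qquad c_\nu=\sigma(-\nu)-d .
$$

Then $a_\nu/\nu\to0$ and $\beta\nu^\gamma-\beta(\nu-a_\nu z)^\gamma\to z$ locally uniformly, which gives (2.2). The logistic function $1/(1+e^{-s})$, tanh, softplus, SiLU and ELU satisfy (2.3) with $\gamma=1$. The error function, GELU and the Gaussian satisfy it with $\gamma=2$.

**Definition 2.2.** The number of sign changes $V(F)$ is the supremum of those $M$ for which there are points $x_0<\dots<x_M$ with

$$
F(x_{i-1})F(x_i)<0,\qquad i=1,\dots,M. \tag{2.4}
$$

We write $Z_\sigma(L,n)$ for the supremum of $V(F)$ over all $\sigma$-networks with $L$ hidden layers and size at most $n$.

### 2.1. Piecewise rational activations

We call a continuous activation *piecewise rational of type $(p,q)$*, with $p,q\ge1$, if it has at most $p$ breakpoints and agrees between them with rational functions of degree at most $q$. This class contains ReLU, the hard sigmoid and the softsign $s/(1+|s|)$, whose tails are algebraic. The following is the usual counting argument of [2, 15], included for comparison.

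**Lemma 2.3.** *If $\sigma$ is piecewise rational of type $(p,q)$, then*

$$
Z_\sigma(L,n)\le(2npq)^{L(L+3)/2}.
$$

**Proof.** We divide $\mathbb R$ into at most $P_\ell$ intervals, on each of which the components of $h_\ell$ are rational with a common denominator, and all numerators and the denominator have degree at most $D_\ell$. Initially $P_0=D_0=1$.

On one interval of level $\ell-1$, each component of $A_\ell h_{\ell-1}+b_\ell$ is either constant or meets each breakpoint at most $D_{\ell-1}$ times. Subdividing at these points and multiplying the new denominators together, we may take

$$
D_\ell=(nq)^\ell,\qquad P_\ell\le P_{\ell-1}(1+npD_{\ell-1})\le P_{\ell-1}(2npq)^\ell .
$$

On each final interval, $F$ vanishes identically or has at most $D_L$ zeros. Its zero set therefore has at most $P_LD_L$ components. Since $F$ is continuous, $V(F)\le P_LD_L$. ∎

### 2.2. Sums of products of sparse polynomials

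A real polynomial has *format $(k,r,t)$* if it can be written as

$$
P(y)=\sum_{i=1}^k\prod_{j=1}^r f_{ij}(y), \tag{2.5}
$$

where each $f_{ij}\in\mathbb R[y]$ has at most $t$ monomials, of unrestricted degree. The real τ-conjecture [10] asserted that the number of distinct real roots of a nonzero $P$ is bounded by a polynomial in $krt$. It is disproved in [1, Theorem 1.1 and Section 5.1], by a counterexample to the corresponding conjecture for Newton polygons together with an implication due to Hrubeš [7]. We use this result in the following form. It is the only result that our proofs take from the literature.

**Theorem 2.4** ([1]). *For every $C>0$ there are positive integers $k,r,t$ and a nonzero polynomial of format $(k,r,t)$ with more than $(2krt)^C$ distinct real roots.*

## 3. Main results

The construction uses two limits. The first replaces $\sigma$ by the exponential. The second turns two exponential layers into a multiplication gate. Neither limit changes the number of units, and the strict inequalities (2.4) survive both.

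### 3.1. Rescaling the tail

**Lemma 3.1.** *Under Assumptions 1 and 2, every $\exp$-network is a locally uniform limit of $\sigma$-networks with the same widths.*

**Proof.** Replace $\exp$ by $\sigma_\nu$ in every unit. The affine maps inside and outside $\sigma$ in (2.2) can be absorbed into the neighbouring affine maps of (2.1). The result is thus a $\sigma$-network with the same widths.

Fix a compact set of inputs, and suppose that layer $\ell-1$ converges uniformly on it. Then the arguments of the units in layer $\ell$ converge uniformly and stay in a fixed compact set. By (2.2), layer $\ell$ converges uniformly as well. The claim follows by induction. ∎

### 3.2. Products in two layers

The Taylor construction of [12] multiplies $r$ numbers in one hidden layer with $2^r$ units. This is too many for our purpose, because Theorem 2.4 allows $r$ to be large. With two layers, $r^2+r$ units suffice.

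**Lemma 3.2.** *For every $r\ge1$ there is a family of $\exp$-networks $\Pi_\epsilon$, $\epsilon>0$, with $r$ inputs and hidden widths $(r^2,r)$, such that*

$$
\Pi_\epsilon(u_1,\dots,u_r)=u_1\cdots u_r+\mathcal O(\epsilon)\qquad(\epsilon\to0),
$$

*uniformly on compact subsets of $\mathbb R^r$.*

**Proof.** See Appendix A. ∎

### 3.3. Superpolynomially many sign changes

The roots in Theorem 2.4 may be negative or multiple, so we first convert them into sign changes.

**Lemma 3.3.** *Let $P\ne0$ have format $(k,r,t)$ and $R\ge5$ distinct real roots. Then there are a polynomial $\tilde P$ of the same format and a number $\eta>0$ such that*

$$
g(x)=\tilde P(e^x)-\eta \tag{3.1}
$$

*satisfies $V(g)\ge(R-3)/2$.*

**Proof.** After replacing $P(y)$ by $P(-y)$ if necessary, the function $P(e^x)$ has $R'\ge(R-1)/2$ distinct real zeros. Choose one point in each of the $R'+1$ complementary intervals. After a possible change of sign, the function is positive at $m\ge(R'+1)/2$ of these points. Neither operation changes the format.

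Choose $\eta>0$ smaller than all $m$ positive values. Then $g$ is positive at these $m$ points, and takes the value $-\eta$ between any two consecutive ones. Hence $V(g)\ge2(m-1)\ge R'-1$. ∎

**Proposition 3.4.** *Suppose that Assumptions 1 and 2 hold. If a nonzero polynomial of format $(k,r,t)$ has $R\ge5$ distinct real roots, then there is a $\sigma$-network with hidden widths at most*

$$
(krt,\ kr^2,\ kr)
$$

*and at least $(R-3)/2$ sign changes.*

**Proof.** Let $g$ be given by Lemma 3.3, and fix points $x_0<\dots<x_M$, with $M\ge(R-3)/2$, at which its signs alternate. Write $\tilde P$ in the form (2.5) and put

$$
u_{ij}(x)=f_{ij}(e^x)=\sum_\lambda a_{ij\lambda}e^{\lambda x}. \tag{3.2}
$$

At most $krt$ exponents $\lambda$ occur in total. We take the functions $e^{\lambda x}$ as the first hidden layer, so that each $u_{ij}$ is a linear function of that layer. By Lemma 3.2,

$$
G_\epsilon(x)=\sum_{i=1}^k\Pi_\epsilon\bigl(u_{i1}(x),\dots,u_{ir}(x)\bigr)-\eta
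$$

is an $\exp$-network with the stated widths, and $G_\epsilon\to g$ uniformly on $[x_0,x_M]$.

Fix $\epsilon>0$ so small that $G_\epsilon$ and $g$ have the same signs at $x_0,\dots,x_M$. Lemma 3.1 gives a $\sigma$-network with the same widths and the same signs at these points. ∎

We can now state the main result.

**Theorem 3.5.** *Suppose that Assumptions 1 and 2 hold. For every $C>0$ there are $n\ge2$ and a $\sigma$-network with three hidden layers and size at most $n$ which changes sign more than $n^C$ times in $[0,1]$. In particular, $Z_\sigma(3,n)$ is not bounded by any polynomial in $n$.*

**Proof.** Apply Theorem 2.4 with exponent $2C+3$, and put $N=2krt\ge2$. The resulting polynomial has $R>N^{2C+3}\ge8N^{2C}$ distinct real roots. The network in Proposition 3.4 has size at most

$$
krt+kr^2+kr\le n:=3(krt)^2\le N^2,
$$

and at least $(R-3)/2>N^{2C}\ge n^C$ sign changes. An affine change of the input moves the points in (2.4) into $[0,1]$. ∎

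### 3.4. Small parameters

The limits above use large parameters. For the logistic function, these can be avoided if the sign changes are allowed to lie far from the origin.

**Theorem 3.6.** *Let $\sigma(s)=1/(1+e^{-s})$. For every $C>0$ there is $n\ge2$ with the following property. For every $\delta>0$ there is a $\sigma$-network $F$, with three hidden layers and size at most $n$, such that:*

1. *all weights and biases lie in $[-\delta,\delta]$;*
2. *the biases of the first layer are zero;*
3. *$V(F)>n^C$.*

**Proof.** See Appendix B. ∎

Note that $n$ does not depend on $\delta$. Thus no bound on the parameters can restore a polynomial estimate on the whole real line.

## 4. Applications

### 4.1. Smooth and piecewise linear networks

Many activations can simulate one another efficiently when the weights and the required accuracy are suitably controlled [4]. Without such control, replacing smooth switches by piecewise linear ones can have superpolynomial cost, even if any fixed number of extra layers is allowed.

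**Theorem 4.1.** *Let $\sigma$ be the logistic function, let $\rho$ be piecewise rational, and fix $L\ge1$ and $C>0$. There are $n\ge2$ and $\sigma$-networks $F$, $G$ of size at most $n$, with three and four hidden layers respectively, such that no $\rho$-network $H$ with $L$ hidden layers and size at most $n^C$ satisfies either of the following:*

1. *$H(x)F(x)>0$ at every $x\in[0,1]$ with $F(x)\ne0$;*
2. *$\sup_{[0,1]}|H-G|\le1/2$.*

*Moreover, $|G|<1$ everywhere.*

**Proof.** By Lemma 2.3 there is $C'$ such that $Z_\rho(L,(m+1)^C)\le m^{C'}$ for all $m\ge2$. By Theorem 3.5, choose $m\ge 2$ and a network $F$ of size at most $m$ whose signs alternate at points $x_0<\dots<x_M$ of $[0,1]$, with $M>m^{C'}$. Set $n=m+1$ and

$$
G=2\sigma(KF)-1,
$$

where $K>0$ is so large that $|G(x_i)|>1/2$ for all $i$. Either condition would force the signs of $H$ to alternate at the same points. This gives $V(H)\ge M$, a contradiction. ∎

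### 4.2. Decision regions

Bianchini and Scarselli [3] measure the complexity of a classifier by the sum of the Betti numbers of its decision region. At fixed depth, the number of components alone already admits no polynomial bound.

**Theorem 4.2.** *Suppose that Assumptions 1 and 2 hold, and fix an input dimension $d\ge1$. For every $C>0$ there are $n\ge2$ and a $\sigma$-network $\Phi:\mathbb R^d\to\mathbb R$, with three hidden layers and size at most $n$, such that*

$$
\{\xi\in[0,1]^d:\Phi(\xi)\ge0\}
$$

*has more than $n^C$ connected components.*

**Proof.** Take $F$ from Theorem 3.5 with exponent $C+1$, and put $\Phi(\xi)=F(\xi_1)$. The function $F$ is positive at more than $n^{C+1}/2\ge n^C$ of its alternation points. Any two of the corresponding hyperplanes $\{\xi_1=x_i\}$ are separated by a hyperplane on which $\Phi<0$. ∎

## 5. Discussion and conclusion

We have shown that the polynomial oscillation bound for piecewise rational networks of fixed depth does not extend to the standard smooth activations. The difference lies in the tails. By (2.2), a single unit can represent a monomial $y^\lambda$, where $y=e^x$, of any degree and to any accuracy on a compact interval.

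### 5.1. Fewer layers

Our argument does not decide whether $Z_\sigma(1,n)$ and $Z_\sigma(2,n)$ are polynomially bounded for the logistic function. There is, however, a conditional statement for two layers. Expanding the product

$$
\epsilon^{-r}\prod_{j=1}^r(e^{\epsilon u_j}-1)=u_1\cdots u_r+\mathcal O(\epsilon)
$$

gives a linear combination of $2^r$ exponentials. The proof of Proposition 3.4 therefore also works with hidden widths $(krt,k2^r)$. A family of polynomials (2.5) whose number of real roots is superpolynomial in $kt2^r$ would thus give Theorem 3.5 with two hidden layers. Theorem 2.4, as stated, does not supply such a family.

### 5.2. Rates and margins

We obtain no explicit growth rate. Proposition 3.4 transfers any quantitative form of Theorem 2.4 with at most a quadratic loss in size. The true order of $Z_\sigma(3,n)$, between our lower bound and the Pfaffian upper bounds, remains open.

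We also give no lower bound for the values $|F(x_i)|$. Theorem 3.5 is therefore compatible with polynomial estimates that assume a margin or random parameters. As Theorem 4.1 shows, one further unit with a large weight makes the oscillations of order one.

## Appendix A. Proof of Lemma 3.2

The matrix of derivatives of orders $0,\dots,r$ of the functions $e^{lz}$, $l=0,\dots,r$, at $z=0$ is an invertible Vandermonde matrix. Hence there are real numbers $\alpha_{ml}$ such that

$$
\sum_{l=0}^r\alpha_{ml}e^{lz}=\log(1+mz)+\mathcal O(z^{r+1}),\qquad m=1,\dots,r. \tag{A.1}
$$

The first hidden layer consists of the $r^2$ units $e^{l\epsilon u_j}$, $1\le l,j\le r$. The quantities

$$
\Lambda_m=\sum_{j=1}^r\sum_{l=0}^r\alpha_{ml}e^{l\epsilon u_j},\qquad m=1,\dots,r,
$$

are affine functions of this layer, because the terms with $l=0$ are constant. The second hidden layer consists of the $r$ units $e^{\Lambda_m}$. By (A.1), uniformly for $u$ in a compact set,

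$$
\Lambda_m=\sum_{j=1}^r\log(1+m\epsilon u_j)+\mathcal O(\epsilon^{r+1}),
$$

and therefore

$$
e^{\Lambda_m}=\prod_{j=1}^r(1+m\epsilon u_j)+\mathcal O(\epsilon^{r+1}). \tag{A.2}
$$

The product in (A.2) is a polynomial in $m$ of degree at most $r$, and its coefficient of $m^r$ is $\epsilon^ru_1\cdots u_r$. Taking the $r$-th finite difference gives

$$
\sum_{m=0}^r(-1)^{r-m}\binom rm\prod_{j=1}^r(1+m\epsilon u_j)=r!\,\epsilon^r\,u_1\cdots u_r. \tag{A.3}
$$

We define the output by

$$
\Pi_\epsilon=\frac1{r!\,\epsilon^r}\left((-1)^r+\sum_{m=1}^r(-1)^{r-m}\binom rm e^{\Lambda_m}\right).
$$

Equations (A.2) and (A.3) show that $\Pi_\epsilon=u_1\cdots u_r+\mathcal O(\epsilon)$. ∎

## Appendix B. Proof of Theorem 3.6

Choose $k,r,t$ and $n=3(krt)^2$ as in the proof of Theorem 3.5. By Lemma 3.3 we have a function

$$
g=\sum_{i=1}^k\prod_{j=1}^ru_{ij}-\eta,
$$

with $u_{ij}$ as in (3.2), whose signs alternate at points $x_0<\dots<x_M$, where $M>n^C$. The exponents $\lambda$ are nonnegative integers. Let $\delta>0$. We choose the constants $\kappa,T,b,\theta,\epsilon$ in this order.

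**The first layer.** Choose $\kappa>0$ such that $\kappa\lambda\le\delta$ for all exponents that occur. The first layer consists of the units $\sigma(\kappa\lambda x)$ with $\lambda>0$. It has zero biases and at most $krt$ units. Set

$$
\hat u_{ij}(x)=a_{ij0}+\sum_{\lambda>0}a_{ij\lambda}e^{\lambda T}\sigma(\kappa\lambda x),
\qquad \hat x_s=\frac{x_s-T}{\kappa}.
$$

For $\lambda>0$ we have $e^{\lambda T}\sigma(\lambda(x_s-T))\to e^{\lambda x_s}$ as $T\to\infty$. Hence $\hat u_{ij}(\hat x_s)\to u_{ij}(x_s)$. We fix $T$ so large that the signs of

$$
\hat g=\sum_{i=1}^k\prod_{j=1}^r\hat u_{ij}-\eta
$$

alternate at $\hat x_0<\dots<\hat x_M$.

**The second layer.** The logistic function is analytic and is not a polynomial, so each of its derivatives has isolated zeros. Choose $b\in(0,\delta/2)$ with $\sigma^{(e)}(b)\ne0$ for $e=0,\dots,r$.

For any $\theta\neq0$, the derivatives of orders $0,\dots,r$ of the functions $\sigma(b+l\theta z)$, $l=0,\dots,r$, at $z=0$ form the matrix

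$$
\bigl(\sigma^{(e)}(b)\,(l\theta)^e\bigr)_{0\le e,l\le r}. \tag{B.1}
$$

This is a Vandermonde matrix with rows multiplied by nonzero constants, and is therefore invertible. Taking $\theta=1$ in (B.1), we find real numbers $\beta_{ml}$ such that

$$
\sum_{l=0}^r\beta_{ml}\,\sigma(b+lz)=\log(1+mz)+\mathcal O(z^{r+1}),\qquad m=1,\dots,r.
$$

The second layer consists of the $kr^2$ units $\sigma(b+l\epsilon\hat u_{ij})$, where $1\le i\le k$ and $1\le j,l\le r$. The functions

$$
\Lambda_{im}=\sum_{j=1}^r\sum_{l=0}^r\beta_{ml}\,\sigma(b+l\epsilon\hat u_{ij})
$$

are affine in this layer, with coefficients independent of $\epsilon$. On $[\hat x_0,\hat x_M]$ they satisfy

$$
\Lambda_{im}=\sum_{j=1}^r\log(1+m\epsilon\hat u_{ij})+\mathcal O(\epsilon^{r+1})=\mathcal O(\epsilon). \tag{B.2}
$$

**The third layer.** This consists of the $kr^2$ units $\sigma(b+l\theta\Lambda_{im})$, where $1\le i\le k$ and $1\le m,l\le r$. Their weights have the form $l\theta\beta_{ml'}$, and their biases are $b+l\theta r\beta_{m0}\sigma(b)$. We fix $\theta>0$ so small that all of these lie in $[-\delta,\delta]$.

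By the invertibility of (B.1) there are real numbers $\gamma_l$ with

$$
\sum_{l=0}^r\gamma_l\,\sigma(b+l\theta z)=e^z+\mathcal O(z^{r+1}).
$$

Together with (B.2), this yields

$$
Q_{im}:=\sum_{l=0}^r\gamma_l\,\sigma(b+l\theta\Lambda_{im})
=\prod_{j=1}^r(1+m\epsilon\hat u_{ij})+\mathcal O(\epsilon^{r+1}).
$$

**The output.** Put $Q_{i0}=1$ and

$$
F_\epsilon=\frac1{r!\,\epsilon^r}\sum_{i=1}^k\sum_{m=0}^r(-1)^{r-m}\binom rm Q_{im}-\eta .
$$

This is an affine function of the third layer. By (A.3), $F_\epsilon=\hat g+\mathcal O(\epsilon)$ on $[\hat x_0,\hat x_M]$.

The weights of the second layer are $l\epsilon a_{ij\lambda}e^{\lambda T}$, and its biases are $b+l\epsilon a_{ij0}$. We fix $\epsilon>0$ so small that these lie in $[-\delta,\delta]$, and that $F_\epsilon$ has the signs of $\hat g$ at $\hat x_0,\dots,\hat x_M$.

Finally, we multiply $F_\epsilon$ by a small positive constant. This brings the output weights and bias into $[-\delta,\delta]$ and changes no signs. The resulting network has size at most $krt+2kr^2\le n$ and more than $n^C$ sign changes. ∎
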